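\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[2]{\langle K_{#1}\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal rotation under exponentially integrable distortion]{Optimal pointwise rotation and its multifractal spectrum for mappings with exponentially integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mappings of finite distortion, rotation, exponentially integrable distortion, multifractal spectrum}

\begin{abstract}
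We show that a normalized planar homeomorphism with $p$-exponentially integrable distortion satisfies $|\arg f(z)|\le \frac1{2p}(L^2-L\log L)-ML$ near the origin for every $M$, where $L=\log(1/|z|)$, and that this cannot be improved. The constant $\frac1{2p}$ was conjectured by Hitruhin. We also determine the joint multifractal spectrum of rotation and compression for this class. In particular, rotation $\gamma L^2$ can occur on a set of Hausdorff dimension $2-2\sqrt{2p\gamma}$, and on no set of larger dimension.
\end{abstract}

\maketitle

\section{Introduction}

A $K$-quasiconformal mapping $f:\C\to\C$ fixing $0$ and $1$ can compress and twist near the origin only at a logarithmic rate. For $0<r<1$,
\[
\log\frac1{|f(r)|}\le K\log\frac1r+c_K,\qquad |\arg f(r)|\le\frac12\Big(K-\frac1K\Big)\log\frac1r+c_K .
\]
The first bound is classical. The second is due to Astala, Iwaniec, Prause and Saksman \cite{AIPS}, who also found the largest dimension of a set on which a given compression and rotation can occur. Rotation of mappings between annuli had been treated before in \cite{GM} and \cite{BFP}.

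We consider the same questions in the class $\F_p$, $p>0$, of homeomorphisms $f:\C\to\C$ of finite distortion with
\[
e^{pK_f}\in L^1_{\rm loc}(\C).
\]
Herron and Koskela \cite{HK} showed that the compression is then at most $\frac cp\log^2(1/|z|)$, and Hitruhin \cite{H1} proved the rotation bound
\begin{equation}\label{old}
|\arg f(z)|\le\frac cp\log^2\frac1{|z|}\qquad\text{for small }|z|,
\end{equation}
in both cases with an unspecified absolute constant $c$. He gave examples that reach every constant below $\frac12$ and suggested that $c=\frac12$ is the correct value. The question is recorded as still open in \cite{H3}. For the parallel theory with $K_f\in L^p_{\rm loc}$ see \cite{H2,CHS,HS}. Our first theorem confirms the conjecture and identifies the lower order terms.

\begin{theorem}\label{T1}
Let $f\in\F_p$ with $f(0)=0$ and $f(1)=1$, and write $L=\log(1/|z|)$. For every $M>0$ there is $\epsilon>0$ such that for $0<|z|<\epsilon$
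\begin{align}
|\arg f(z)|&\le\frac1{2p}\big(L^2-L\log L\big)-ML,\label{rot}\\
\log\frac1{|f(z)|}&\le\frac1{p}\big(L^2-L\log L\big)-ML.\label{comp}
\end{align}
Conversely, let $\omega$ be any function with $\omega(L)\to\infty$ as $L\to\infty$. If $M$ is replaced by $\omega(L)$, then each of the two inequalities fails, for a suitable such $f$, along a sequence $z\to0$.
\end{theorem}

The next question is how much rotation is possible at all points of a set of dimension $s$. In \cite{H3} Hitruhin bounded the coefficient of $L^2$ by a quantity of order $(2-s)/p$ as $s\to2$, while his examples reach only the order $(2-s)^2/p$. We solve this problem for all $s$, with exact constants, and for rotation and compression jointly.

Let $\Sigma_f(z)$ be the set of limit points of
\[
\frac{-\log(f(w)-f(z))}{\log^2|w-z|}\qquad\text{as }w\to z,
\]
where the logarithm is continued along the rays from $z$; see Section \ref{PRE}. Real parts measure compression and imaginary parts measure rotation. The pointwise rotation defined in \cite{H1} is
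\[
\gamma_f(z)=\max\{|\im\tau|:\tau\in\Sigma_f(z)\}.
\]
For $a\ge0$ and $0\le s<2$ put
\[
\Delta(a)=\{\tau\in\C:|\tau-a/2|\le a/2\},\qquad a_s=\frac{(2-s)^2}{4p}.
\]
Thus $\Delta(a)$ is the closed disc with diameter $[0,a]$. We write $\dim$ for the Hausdorff dimension.

\begin{theorem}\label{T2}
Let $f\in\F_p$ and $0\le s<2$. Then
\[
\Sigma_f(z)\subset\Delta(a_s)
\]
for all $z$ outside a set of dimension at most $s$, which is empty if $s=0$. Conversely, there is a single mapping $f_*\in\F_p$ such that for every $0\le s<2$ the set $\{z:\Sigma_{f_*}(z)\supset\Delta(a_s)\}$ is nonempty and has dimension $s$.
\end{theorem}

\begin{cor}\label{C1}
Let $f\in\F_p$. For $\tau\in\Delta(1/p)\setminus\{0\}$ and $0<\gamma\le\frac1{2p}$,
\begin{gather*}
\dim\{z:\tau\in\Sigma_f(z)\}\le2-2\sqrt{p|\tau|^2/\re\tau},\\
\dim\{z:\gamma_f(z)\ge\gamma\}\le2-2\sqrt{2p\gamma}.
\end{gather*}
For $f=f_*$ all these sets are nonempty and equality holds throughout. For $\tau\notin\Delta(1/p)$ and $\gamma>\frac1{2p}$ the sets are always empty.
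\end{cor}

Theorem \ref{T2} also gives the exact threshold for compression of dimension. Let $\mathcal H^{h_c}$ be the Hausdorff measure with the gauge $h_c(t)=\exp(-c\sqrt{\log(1/t)})$. Zapadinskaya \cite{Z} proved that $\mathcal H^s(A)>0$ implies $\mathcal H^{h_c}(f(A))>0$ for a constant $c$ of order $s\sqrt p$. For $s$ near $2$ this was improved in \cite{H3} to the order $s\sqrt{p/(2-s)}$. By examples of Clop and Herron (see \cite{CH} and the account in \cite[Section 1]{H3}) the implication fails when $c>2s\sqrt p/(2-s)$. It is asked in \cite{H3} which power of $2-s$ is correct. It turns out that the examples are extremal.

\begin{cor}\label{C2}
Let $f\in\F_p$, $0<s<2$ and $\dim A\ge s$. Then $\mathcal H^{h_c}(f(A))=\infty$ for every $0<c<2s\sqrt p/(2-s)$. This is false for $c>2s\sqrt p/(2-s)$.
\end{cor}

We do not decide the critical value of $c$.

Theorem \ref{T1} comes from the length--area method in an annulus, in the tradition of \cite{GM,BFP}, together with an oscillation estimate for the two boundary circles. For Theorem \ref{T2} we cut the range of scales into blocks. On one block we use Astala's combination of holomorphic motions and entropy \cite{A}, in the complex form of \cite{AIPS}. The Beltrami coefficient is split into a good and a bad part, as in \cite{D,AGRS}, and the bad part is kept fixed during the motion. The blocks are then summed along a tree of squares, in a way reminiscent of the local entropy averages of \cite{HoS}. The main point is that the entropy lowers both the distortion available in a block and the effect of that distortion. This produces the square in $a_s$. The examples are Cantor constructions of the kind used in \cite{Z,CH,H3}.

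\section{Definitions and prerequisites}\label{PRE}

All homeomorphisms are sense-preserving. A homeomorphism $f\in W^{1,1}_{\rm loc}$ has finite distortion if $|Df|^2\le KJ_f$ almost everywhere for some measurable $K$ with values in $[1,\infty)$. The least such function is $K_f$. We will often use the inequality $\int_S\varphi(f)J_f\le\int_{f(S)}\varphi$, valid for Borel sets $S$ and Borel functions $\varphi\ge0$, and its consequence
\begin{equation}\label{CS}
\int_S|Df|\le\Big(|f(S)|\int_SK_f\Big)^{1/2}.
\end{equation}

For a disc $B$ we write $r(B)$ for its radius, $tB$ for the concentric disc of radius $tr(B)$, and $\av fB$ for the mean of $K_f$ over $B$. The letter $C$ denotes absolute constants. Constants $C_f$ may depend on $f$, on $p$ and on a bounded set containing the points under discussion. The discs $\Delta(a)$ are convex, increase with $a$, and satisfy $\Delta(a)+\Delta(a')=\Delta(a+a')$.

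Let $f$ be a homeomorphism of $\C$. As $w$ goes once around $z$, the point $f(w)$ goes once around $f(z)$. Hence there is a continuous function $\Lambda_f$ on $\{(z,w)\in\C^2:z\ne w\}$ with
\[
e^{-\Lambda_f(z,w)}=|w-z|\,\frac{f(w)-f(z)}{w-z}.
\]
It is symmetric, and unique up to an additive constant in $2\pi i\mathbb Z$. A branch of $-\log(f(w)-f(z))$ continued along the rays from $z$ differs from $\Lambda_f(z,w)$ by a bounded amount. So $\Sigma_f(z)$ is the set of limit points of $\Lambda_f(z,w)/\log^2|w-z|$. In Theorem \ref{T1} we have $\arg f(z)=-\im\Lambda_f(0,z)+O(1)$, and the choice of the branch is immaterial.

\begin{lemma}\label{Ldiam}
If $F$ is a homeomorphism of finite distortion in $2B$, then
\[
\big(\diam F(\overline B)\big)^2\le4\pi\av F{2B}\,|F(2B)|.
\]
\end{lemma}

\begin{proof}
For almost every $t\in(1,2)$ we have $\diam F(\overline B)\le\diam F(\partial(tB))\le\int_{\partial(tB)}|DF|$. Integrate in $t$ and use \eqref{CS}.
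\end{proof}

For a disc $B$ let
\[
X(B)=\{(z,w)\in\overline B\times\overline B:|z-w|\ge r(B)/100\}.
\]

\begin{lemma}\label{Losc}
If $f\in\F_p$, then $\diam\Lambda_f(X(B))\le C\av f{2B}$ for every disc $B$.
\end{lemma}

\begin{proof}
Let $U$ be a disc of radius $\rho$, let $z\notin\overline{4U}$, and let $F$ be a branch of $\log(f-f(z))$ in $4U$. We first show that
\begin{equation}\label{oscU}
\diam F(U)\le C\av f{4U}.
\end{equation}
Write $\re F(\overline{2U})=[u_0,u_1]$, $d=u_1-u_0$ and $S=\{x\in4U:u_0<\re F(x)<u_1\}$. As $e^F$ is injective, both $F(S)$ and $F(2U)$ have area at most $2\pi d$. As $F$ is open, $\re F$ takes all values in $[u_0,u_1]$ on each circle $\partial(tU)$, $2<t<4$. Thus $d\le\int_{S\cap\partial(tU)}|DF|$ for almost every such $t$. Since $K_F=K_f$, integration and \eqref{CS} give
\[
2\rho d\le\int_S|DF|\le\Big(2\pi d\int_{4U}K_f\Big)^{1/2}.
\]
So $d\le C\av f{4U}$, and Lemma \ref{Ldiam} yields \eqref{oscU}.

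Now let $U',U''$ be the discs of radius $r(B)/1000$ centered at the two points of a pair in $X(B)$. Applying \eqref{oscU} in each variable, and recalling that $K_f\ge1$, we see that $\Lambda_f$ varies by at most $C\av f{2B}$ on $U'\times U''$. The set $X(B)$ is connected and is covered by a bounded number of such products.
\end{proof}

For $f\in\F_p$, $z$ in a bounded set and $0<r\le\frac12$, Jensen's inequality gives
\begin{equation}\label{meanK}
\av f{B(z,2r)}\le C_f\log(1/r).
\end{equation}
By Lemma \ref{Losc}, halving $|w-z|$ or changing the direction of $w-z$ therefore changes $\Lambda_f(z,w)$ by at most $C_f\log(1/|w-z|)$. Summing over the dyadic scales,
\begin{equation}\label{crude}
|\Lambda_f(z,w)|\le C_f\log^2|w-z|,\qquad0<|w-z|\le\tfrac12.
\end{equation}

A homeomorphic solution $g$ of a Beltrami equation $g_{\bar z}=\mu g_z$ with compactly supported $\mu$ is called principal if $g(z)=z+O(1/z)$ at infinity. If $\mu$ vanishes outside a disc $B$, then Koebe's theorem and the maximum principle give
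\begin{equation}\label{koebe}
g(B)\subset2B,\qquad|g(z)-z|\le3r(B)\quad\text{for all }z.
\end{equation}
Let $\mathcal W$ be the class of $W^{1,1}_{\rm loc}$ mappings $h$ for which $|Dh|^2/\log(e+|Dh|)$ is locally integrable. It contains $\F_p$, with bounds that depend only on $p$ and the local integrals of $J_h$ and $e^{pK_h}$; see \cite[Section 1]{AGRS}. We need the following theorem of David \cite{D} and Iwaniec and Martin, as stated in \cite[Theorem 1.3]{AGRS}.

\begin{theorem}\label{david}
Suppose that $\mu$ vanishes outside a disc $B$, that $|\mu|<1$, and that $K=(1+|\mu|)/(1-|\mu|)$ satisfies $e^{pK}\in L^1(B)$. Then $g_{\bar z}=\mu g_z$ has a unique principal solution $g\in\mathcal W$. Every solution of class $\mathcal W$ in a domain $\Omega$ has the form $\Phi\circ g$ with $\Phi$ holomorphic in $g(\Omega)$.
\end{theorem}

This $g$ is the locally uniform limit of the quasiconformal principal solutions $g_n$ with the coefficients $\mu\chi_{\{K\le n\}}$. Indeed, by \eqref{koebe} their Jacobians are bounded in $L^1_{\rm loc}$, so the $g_n$ are bounded in $\mathcal W$, and they are equicontinuous by \cite{OZ}. By \eqref{CS}, $(g_n)_{\bar z}-\mu(g_n)_z\to0$ in $L^1$. Any limit of a subsequence is thus a solution in $\mathcal W$. It equals $\Phi\circ g$ with $\Phi$ entire, and the normalization at infinity makes $\Phi$ the identity.

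Finally, suppose that $\lambda\mapsto\mu_\lambda\in L^\infty$ is holomorphic, with supports in a fixed disc and $\|\mu_\lambda\|_\infty\le k<1$. Then the principal solutions $g_\lambda(z)$ are continuous in $(\lambda,z)$ and holomorphic in $\lambda$; see \cite[Chapter 5]{AIM}.

\section{Proofs}

We prove the upper bounds first and construct the extremal mappings afterwards. The starting point is an estimate for a single annulus.

\begin{prop}\label{Pann}
Let $f\in\F_p$, $|w-z|=r$ and $|w'-z|=R>r$, and put
\[
I=\frac1{2\pi}\int_{r<|x-z|<R}\frac{K_f(x)}{|x-z|^2}\,dx.
\]
Then
\[
\dist\big(\Lambda_f(z,w)-\Lambda_f(z,w'),\Delta(I)\big)\le C\big(\av f{B(z,2r)}+\av f{B(z,2R)}\big).
\]
\end{prop}

\begin{proof}
Assume $z=f(z)=0$, and let $\mathcal A=\{r<|x|<R\}$ and $W=\Lambda_f(0,w)-\Lambda_f(0,w')$. Let $\delta$ be the sum of the diameters of the images of the two boundary circles under $\Lambda_f(0,\cdot)$. By Lemma \ref{Losc} it suffices to show that $\dist(W,\Delta(I))\le3\delta$.

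For almost every $\theta$,
\[
|W|-\delta\le|\Lambda_f(0,re^{i\theta})-\Lambda_f(0,Re^{i\theta})|\le\int_r^R\frac{|Df(te^{i\theta})|}{|f(te^{i\theta})|}\,dt.
\]
Integrating in $\theta$ and applying the Cauchy--Schwarz inequality,
\[
2\pi(|W|-\delta)\le\int_{\mathcal A}\frac{|Df(x)|}{|f(x)||x|}\,dx\le(2\pi I)^{1/2}\Big(\int_{f(\mathcal A)}\frac{dy}{|y|^2}\Big)^{1/2}.
\]
The set $f(\mathcal A)$ lies between the circles of radii $\min_{|x|=r}|f|$ and $\max_{|x|=R}|f|$, so the last integral is at most $2\pi(\re W+\delta)$. Let $W'$ be the point of the segment $[0,W]$ with $|W'|=(|W|-\delta)_+$. Then $|W-W'|\le\delta$ and $|W'|^2\le I(\re W'+2\delta)$. Hence
\[
|W'-I/2|^2\le I^2/4+2\delta I\le(I/2+2\delta)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{rot} and \eqref{comp}]
Fix $R\le\frac12$ and put $L_0=\log(1/R)$ and $\E=\int_{B(0,R)}e^{pK_f}$. Let $|z|=r<R$ and $T=L-L_0$, and let $I$ be as above for the annulus $r<|x|<R$. On this annulus $dx/(2\pi T|x|^2)$ is a probability measure, and the mean of $pK_f(x)+2\log|x|$ with respect to it is $pI/T-(L+L_0)$. Jensen's inequality gives
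\[
\frac{pI}T-(L+L_0)\le\log\frac{\E}{2\pi T}.
\]
Thus, as $L\to\infty$ with $R$ fixed,
\[
pI\le L^2-L\log L+L\log\frac\E{2\pi}+o(L).
\]
By Proposition \ref{Pann} and \eqref{meanK}, the point $\Lambda_f(0,z)-\Lambda_f(0,R)$ is within $C_fL$ of $\Delta(I)$, where $C_f$ does not depend on $R$. Therefore
\[
|\arg f(z)|\le I/2+C_fL+o(L),\qquad\log(1/|f(z)|)\le I+C_fL+o(L).
\]
Since $\E\to0$ as $R\to0$, we obtain both inequalities by choosing $R$ small enough in terms of $M$ and $C_f$.
\end{proof}

We turn to Theorem \ref{T2}. Squares are half-open, with sides parallel to the axes. For a square $Q$ with center $z_Q$ and side $\ell_Q$ put
\[
\Lambda_f(Q)=\Lambda_f(z_Q,z_Q+\ell_Q),\qquad B_Q=B(z_Q,6\ell_Q).
\]
The next lemma handles one block of scales. We will need $\kappa$ to be large, so it is essential that the error is $o(\kappa^2)$.

\begin{lemma}\label{Lblock}
Let $f\in\F_p$, let $b\ge2$ be an integer, and divide a square $Q$ into $b^2$ equal squares $Q_j$. Suppose that $\kappa\ge2$ and
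\begin{equation}\label{bad}
\int_{B_Q\cap\{K_f>\kappa\}}K_f\le(\ell_Q/b)^2.
\end{equation}
Let $(q_j)$ be a probability vector with entropy $H=-\sum q_j\log q_j$. Then
\[
\dist\Big(\sum_jq_j\Lambda_f(Q_j)-\Lambda_f(Q),\ \Delta\big(\kappa(\log b-H/2)\big)\Big)\le C(\kappa\log\kappa+\log b).
\]
\end{lemma}

\begin{proof}
Note that $0\le H\le2\log b$. By translation and scaling we may assume that $z_Q=0$ and $\ell_Q=1$. Write $B=B(0,6)$ and $z_j=z_{Q_j}$. By \eqref{bad}, $\av fB\le\kappa+1$.

\emph{Step 1: reduction to a principal mapping.} Let $g$ be the principal solution with the coefficient $\mu_f\chi_B$, where $\mu_f$ is the Beltrami coefficient of $f$. By Theorem \ref{david}, $f=\Phi\circ g$ in $B$ with $\Phi$ conformal in $g(B)$. The function
\[
\Psi(\zeta,\xi)=\log\frac{\zeta-\xi}{\Phi(\zeta)-\Phi(\xi)}
\]
is holomorphic in $g(B)\times g(B)$, and a suitable branch satisfies
\[
\Lambda_f(z,w)-\Lambda_g(z,w)=\Psi(g(z),g(w)),\qquad z,w\in B,\ z\ne w.
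\]
By Lemma \ref{Losc} for the disc $B(0,3)$, the left side stays within $C\kappa$ of a constant when $|z|=2$ and $|w|=3$. By the maximum principle in each variable, the same holds when $|z|\le2$ and $|w|\le3$. So replacing $f$ by $g$ changes the quantity to be estimated by at most $C\kappa$.

Let $G\in\F_p$ be any principal mapping with coefficient supported in $\overline B$. By \eqref{koebe}, the quotient $(G(w)-G(z))/(w-z)$ is within $\frac12$ of $1$ on the connected set where $|z-w|\ge72$. We use the branch of $\Lambda_G$ for which $|\Lambda_G(z,w)+\log|z-w||\le1$ on this set. This branch depends continuously on $G$ under locally uniform convergence. By Lemma \ref{Losc},
\begin{equation}\label{unit}
|\Lambda_G|\le C\av GB\qquad\text{on }X(B(0,50)).
\end{equation}
In particular $|\Lambda_g(Q)|\le C\kappa$, and it remains to estimate $\sum q_j\Lambda_g(Q_j)$. The approximations $g_n$ described after Theorem \ref{david} also satisfy \eqref{bad}, so we may assume that $g$ is quasiconformal.

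\emph{Step 2: the motion.} Let $E=\{K_g>\kappa\}$, so that $\int_EK_g\le b^{-2}$. For $\lambda\in\D$ let $g_\lambda$ be the principal solution with the coefficient
\[
\mu_\lambda=\mu_g\ \text{ on }E,\qquad\mu_\lambda=\lambda\,\frac{\kappa+2}\kappa\,\mu_g\ \text{ on }\C\setminus E.
\]
Off $E$ we have $|\mu_\lambda|\le\frac{\kappa+2}{\kappa}\cdot\frac{\kappa-1}{\kappa+1}=1-\frac2{\kappa(\kappa+1)}$, and so $K_{g_\lambda}\le2\kappa^2$ there. Also $g=g_{\lambda_0}$ for $\lambda_0=\kappa/(\kappa+2)$. Consider the holomorphic function
\[
u(\lambda)=\sum_jq_j\Lambda_{g_\lambda}(Q_j).
\]

The discs $B(z_j,2/b)$ lie in $B$ and have bounded overlap, and the mean of $K_{g_\lambda}$ over each of them is at most $3\kappa^2$. With $d_j=|g_\lambda(z_j+1/b)-g_\lambda(z_j)|$, Lemma \ref{Ldiam} and \eqref{koebe} give
\[
\sum_jd_j^2\le C\kappa^2|g_\lambda(B)|\le C\kappa^2.
\]
By concavity of the logarithm,
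\[
H-2\re u(\lambda)=\sum_{q_j>0}q_j\log\frac{d_j^2}{q_j}\le\log(C\kappa^2).
\]
Hence, for a suitable absolute constant $C_1$, the function $v=u-H/2+C_1\log\kappa$ has positive real part in $\D$.

\emph{Step 3: the value at $\lambda=0$.} Off $E$ we have $K_{g_0}=1$. So the mean of $K_{g_0}$ over any disc of radius at least $1/b$ is at most $2$, and
\[
\frac1{2\pi}\int_{1/b<|x-z_j|<1}\frac{K_{g_0}(x)}{|x-z_j|^2}\,dx\le\log b+1.
\]
By \eqref{unit}, $|\Lambda_{g_0}(z_j,z_j+1)|\le C$. Proposition \ref{Pann} now shows that each $\Lambda_{g_0}(Q_j)$, and hence $u(0)$, is within $C$ of $\Delta(\log b)$. Consequently
\[
0<\re v(0)\le\log b-H/2+C\log\kappa,\qquad|\im v(0)|\le C\log b.
\]

\emph{Step 4: the Schwarz lemma.} Since $(1+\lambda_0)/(1-\lambda_0)=\kappa+1$, the point $(v(\lambda_0)-i\im v(0))/\re v(0)$ lies in the closed disc with diameter $[1/(\kappa+1),\kappa+1]$. Thus
\[
v(\lambda_0)-i\im v(0)\in\Delta\big((\kappa+1)\re v(0)\big).
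\]
Here $(\kappa+1)\re v(0)\le\kappa(\log b-H/2)+\log b+C\kappa\log\kappa$. As $|u-v|\le\log b+C_1\log\kappa$, the lemma follows.
\end{proof}

We now add up the blocks.

\begin{prop}\label{Pav}
Let $f\in\F_p$ and let $Q_0$ be a square of side $1$. Let $m$ be a sufficiently large integer, $r=2^{-m^2}$ and $L=\log(1/r)$. If $\mathcal S$ is any family of $N\ge1$ dyadic subsquares of $Q_0$ of side $r$, then
\[
\dist\Big(\frac1N\sum_{Q\in\mathcal S}\Lambda_f(Q),\ \Delta\Big(\frac1p\big(L-\tfrac12\log N\big)^2\Big)\Big)\le C_f\,m^3\log m.
\]
\end{prop}

\begin{proof}
Put $b=2^m$. For $0\le k\le m$ let $\mathcal Q_k$ be the family of the dyadic subsquares of $Q_0$ of side $b^{-k}$ that contain a member of $\mathcal S$. For such a square let $\nu(Q)$ be the proportion of the members of $\mathcal S$ that it contains, and set
\[
Y(Q)=\frac12\log\frac{\nu(Q)}{\ell_Q^2},\qquad\E(Q)=\int_{B_Q}e^{pK_f},\qquad\kappa_Q=\frac1p\log\frac{b^3\E(Q)}{\ell_Q^2}.
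\]
Then $Y(Q_0)=0$, and $Y(Q)=L-\frac12\log N$ for $Q\in\mathcal Q_m=\mathcal S$. By bounded overlap, $\sum_{Q\in\mathcal Q_k}\E(Q)\le C_f$ for each $k$. As $\ell_Q^2\le\E(Q)\le C_f$, for large $m$ we have
\[
\max(2,1/p)\le\kappa_Q\le C_fm^2\le b.
\]
The function $te^{-pt}$ decreases for $t\ge1/p$, so
\[
\int_{B_Q\cap\{K_f>\kappa_Q\}}K_f\le\kappa_Qe^{-p\kappa_Q}\E(Q)=\kappa_Q\ell_Q^2b^{-3}\le(\ell_Q/b)^2.
\]
Thus Lemma \ref{Lblock} applies to every $Q\in\mathcal Q_k$, $k<m$, with $\kappa=\kappa_Q$ and $q_j=\nu(Q_j)/\nu(Q)$. Squares $Q_j\notin\mathcal Q_{k+1}$ get the weight zero and are omitted below. The factor of $\kappa$ in the lemma is
\[
d(Q):=\log b-H/2=\sum_jq_j\big(Y(Q_j)-Y(Q)\big)\in[0,\log b],
\]
and the error is at most $C_fm^2\log m$. Multiply by $\nu(Q)$ and sum over $Q$ and $k$. The terms containing $\Lambda_f$ telescope, and we find that $\frac1N\sum_{Q\in\mathcal S}\Lambda_f(Q)-\Lambda_f(Q_0)$ is within $C_fm^3\log m$ of $\Delta(J)$, where
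\[
J=\sum_{k<m}\sum_{Q\in\mathcal Q_k}\nu(Q)\kappa_Qd(Q).
\]

To bound $J$ we use $\log t\le t$ and $2y(y'-y)\le y'^2-y^2$, which give
\begin{gather*}
p\kappa_Q\le2Y(Q)+\frac{\E(Q)}{\nu(Q)}+3\log b,\\
2Y(Q)d(Q)\le\sum_jq_jY(Q_j)^2-Y(Q)^2.
\end{gather*}
Since $0\le d(Q)\le\log b$, a second telescoping yields
\[
pJ\le\big(L-\tfrac12\log N\big)^2+m\log b\,(C_f+3\log b).
\]
The last term is at most $C_fm^3$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{T2}]
The complement of $\Delta(a_s)$ is a countable union of open discs $V$, each at a positive distance from $\Delta(a_s)$. Fix such a disc and a unit square $Q_0$, and let $Z=\{z\in Q_0:\Sigma_f(z)\cap V\ne\emptyset\}$. It suffices to show that $\dim Z\le s$, and that $Z$ is empty if $s=0$.

Let $r_m=2^{-m^2}$ and $L_m=\log(1/r_m)$. Suppose that $r_{m+1}<|w-z|\le r_m$, and let $Q$ be the dyadic subsquare of $Q_0$ of side $r_m$ containing $z$. We compare $\Lambda_f(Q)$ with $\Lambda_f(z,z+r_m)$ and then pass through at most $2m+1$ dyadic scales. By Lemma \ref{Losc} and \eqref{meanK} this gives $|\Lambda_f(z,w)-\Lambda_f(Q)|\le C_fm^3$. In view of \eqref{crude},
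\[
\Big|\frac{\Lambda_f(z,w)}{\log^2|w-z|}-\frac{\Lambda_f(Q)}{L_m^2}\Big|\le\frac{C_f}m.
\]
Let $\mathcal S_m$ consist of the dyadic subsquares of side $r_m$ with $\Lambda_f(Q)/L_m^2\in V$, and let $N_m$ be their number. Then each point of $Z$ lies in a square of $\mathcal S_m$ for infinitely many $m$.

Suppose that $N_m\ge r_m^{-s}$. Then $0\le L_m-\frac12\log N_m\le(1-s/2)L_m$. By Proposition \ref{Pav}, the average of $\Lambda_f(Q)/L_m^2$ over $\mathcal S_m$ is within $C_f(\log m)/m$ of $\Delta(a_s)$. But the average lies in the convex set $V$, which is impossible for large $m$. So $N_m<r_m^{-s}$ for all large $m$. If $s=0$ this means that $N_m=0$. In general $\sum_mN_mr_m^t<\infty$ for every $t>s$, whence $\dim Z\le s$.
\end{proof}

All our extremal mappings come from one construction. Start with $P_0=\{0\}$ and $r_0=1$. For $n\ge1$ choose
\[
\beta_n\in\Delta(1),\qquad0<R_n\le r_{n-1}/16,\qquad T_n\ge1,\qquad r_n=R_ne^{-T_n}.
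\]
Choose also a nonempty finite set $P_n$ such that the discs $\overline B(x,R_n)$, $x\in P_n$, are disjoint and each of them lies in some $\overline B(y,r_{n-1}/2)$, $y\in P_{n-1}$. Let $S_n$ be the union of these discs and let $A=\bigcap_nS_n$. Note that $|S_n|\le\pi4^{-n}$. Put
\[
\eta_n(t)=\frac1p\,(2t-\log T_n-n)_+\,\chi_{[0,T_n]}(t),\qquad\sigma_n=\int_0^\infty\eta_n(t)\,dt,
\]
so that
\begin{equation}\label{sigma}
T_n^2-T_n\log T_n-nT_n\le p\sigma_n\le T_n^2.
\end{equation}
Let $\varphi_n$ be the identity outside $S_n$, and in $\overline B(x,R_n)$, $x\in P_n$, let
\[
\varphi_n(z)=x+(z-x)\exp\Big(-\beta_n\int_0^{\log(R_n/|z-x|)}\eta_n(t)\,dt\Big).
\]
This is a bilipschitz homeomorphism which maps each disc of $S_n$ onto itself. Finally let $f_n=\varphi_1\circ\dots\circ\varphi_n$. On each disc $\overline B(x,r_n)$, $x\in P_n$, the mapping $f_n$ is a similarity with the derivative $\exp(-\sum_{k\le n}\beta_k\sigma_k)$.

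\begin{lemma}\label{Lex}
The mappings $f_n$ converge uniformly to some $f\in\F_p$ which is the identity outside $\D$, and $\int_\D e^{pK_f}$ is bounded in terms of $p$ alone. For the branch with $\Lambda_f(1,2)=0$, and for all $z\in A$ and $n\ge1$,
\begin{equation}\label{value}
\Big|\Lambda_f(z,z+r_n/2)-\log\frac2{r_n}-\sum_{k\le n}\beta_k\sigma_k\Big|\le1.
\end{equation}
\end{lemma}

\begin{proof}
In logarithmic coordinates centered at $x\in P_n$, the partial derivatives of $\varphi_n$ are $1+\beta_n\eta_n$ and $i$. Since $|\beta_n|^2\le\re\beta_n$,
\[
K_{\varphi_n}+\frac1{K_{\varphi_n}}=\frac{1+|1+\beta_n\eta_n|^2}{1+\eta_n\re\beta_n}\le2+\eta_n,
\]
and $K_{\varphi_n}=1$ where $\eta_n=0$. Therefore
\[
\int_{\{K_{\varphi_n}>1\}}e^{pK_{\varphi_n}}\le2|S_n|\int_0^{T_n}e^{2p}\,\frac{e^{-n}}{T_n}\,dt\le2\pi e^{2p-n}.
\]
As $f_{n-1}$ is a similarity on each disc of $S_n$, we have $K_{f_n}=K_{\varphi_n}$ in $S_n$ and $K_{f_n}=K_{f_{n-1}}$ elsewhere. So $K_{f_n}$ increases to a function $K_*$ with $\int_\D e^{pK_*}$ bounded in terms of $p$.

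For $k>n$ the mapping $f_k$ equals $f_n$ outside $S_{n+1}$ and maps each disc $U$ of $S_{n+1}$ onto $f_n(U)$, which has diameter at most $2R_{n+1}$. Hence $f_n\to f$ uniformly, $f=f_n$ outside $S_{n+1}$, and $f(U)\subset f_n(U)$. Two distinct points cannot lie in the same disc of $S_{n+1}$ when $n$ is large. So $f$ is injective and is a homeomorphism. By \eqref{CS},
\[
\int_\C|Df_k-Df_n|\le2\Big(\pi\int_{S_{n+1}}K_*\Big)^{1/2}\to0\qquad\text{as }k>n\to\infty.
\]
Thus $f\in W^{1,1}_{\rm loc}$. Near each point outside the null set $A$ it coincides with some $f_n$, so $f\in\F_p$ and $K_f=K_*$.

If $z\in A$, then $z$ and $w=z+r_n/2$ lie in the same disc $\overline B(x,r_n)$, $x\in P_n$. The mapping $f_n^{-1}\circ f$ preserves this disc and moves points by at most $2R_{n+1}\le r_n/8$. Hence
\[
\frac{f(w)-f(z)}{w-z}=(1+\zeta)\exp\Big(-\sum_{k\le n}\beta_k\sigma_k\Big),\qquad|\zeta|\le\frac12.
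\]
With the principal value of $\log(1+\zeta)$ it follows that
\[
\Lambda_f(z,w)=\log\frac2{r_n}+\sum_{k\le n}\beta_k\sigma_k-\log(1+\zeta)
\]
modulo $2\pi i$. Now replace every $\beta_k$ by $t\beta_k$, $0\le t\le1$. Both sides are continuous in $t$ and agree at $t=0$, so they are equal. This gives \eqref{value}.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem \ref{T1}]
Take $P_n=\{0\}$ and $R_n=r_{n-1}/16$. Then $A=\{0\}$, and $f$ fixes $0$ and $1$. At $z=r_n/2$ we have $L=T_n+d_n$, where $d_n=\log(2/R_n)$ is determined before $T_n$ is chosen. By \eqref{sigma},
\[
p\sigma_n\ge L^2-L\log L-(2d_n+n)L.
\]
Choose $T_n$ so large that $\omega(L)\ge(2d_n+n)/p+1$. Then
\[
\sigma_n\ge\frac1p(L^2-L\log L)-\omega(L)L+L.
\]
If $\beta_k=(1-i)/2$ for all $k$, then \eqref{value} gives $\arg f(z)\ge\sigma_n/2-O(1)$. If $\beta_k=1$ for all $k$, it gives $\log(1/|f(z)|)\ge\sigma_n$. These contradict \eqref{rot} and \eqref{comp} respectively, with $\omega(L)$ in place of $M$, for all large $n$.
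\end{proof}

\begin{proof}[Proof of the converse part of Theorem \ref{T2}]
Fix $0\le s<2$ and put $s_n=s+(2-s)/(n+1)$. Let $r_n=R_n^{2/s_n}$ and $L_n=\log(1/r_n)$, so that $T_n=(1-s_n/2)L_n$. Here $R_n\le r_{n-1}/16$ is chosen so small that $T_n\ge1$ and $\log(1/R_n)\ge n(n+L_{n-1})$. By \eqref{sigma},
\begin{equation}\label{sigma2}
\sigma_n=(a_s+o(1))L_n^2,\qquad\sum_{k<n}\sigma_k\le L_{n-1}^2/p=o(L_n^2).
\end{equation}
Let $P_n$ consist of the points of the lattices $y+3R_n\mathbb Z[i]$ that lie in $B(y,r_{n-1}/4)$, where $y\in P_{n-1}$. Each $y$ contributes the same number $N_n\ge C^{-1}(r_{n-1}/R_n)^2$ of points.

We check that $\dim A\ge s$. Let $\nu$ be the probability measure on $A$ that gives each disc of $S_n$ the mass $\nu_n=(N_1\cdots N_n)^{-1}$, and let $0<t<s$. For large $n$,
\[
\nu_n\le C\nu_{n-1}(R_n/r_{n-1})^2\le CR_n^{2-2/n}\le r_n^t.
\]
A disc $U$ of radius $\rho\in[r_n,r_{n-1}]$ has $\nu(U)\le C\nu_n\max(1,\rho/R_n)^2$. For $\rho\le R_n$ this is at most $C\rho^t$. For $\rho>R_n$ it is at most $C\nu_{n-1}(\rho/r_{n-1})^2\le C\rho^t$. The mass distribution principle gives $\dim A\ge t$, as required.

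Choose the sequence $(\beta_n)$ so that every point of $\Delta(1)$ is one of its limit points. By \eqref{value} and \eqref{sigma2},
\[
\frac{\Lambda_f(z,z+r_n/2)}{\log^2(r_n/2)}=a_s\beta_n+o(1),\qquad z\in A.
\]
Hence $\Sigma_f(z)\supset\Delta(a_s)$ for every $z\in A$.

To obtain $f_*$, enumerate the rational numbers in $[0,2)$. Conjugate the mapping belonging to the $j$th of them by a similarity which takes $\D$ to $B(2^{-j},2^{-j-2})$. Let $f_*$ equal these mappings in these disjoint discs, and the identity elsewhere. The uniform bound in Lemma \ref{Lex} and \eqref{CS} show that $f_*\in\F_p$. For any $s\in[0,2)$ the set $\{z:\Sigma_{f_*}(z)\supset\Delta(a_s)\}$ contains the copies of $A$ for all rational parameters in $[0,s]$. So it is nonempty and has dimension at least $s$. The first part of the theorem, applied with any $s'>s$, shows that the dimension is exactly $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
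For $\tau\in\Delta(1/p)\setminus\{0\}$ put $s=2-2\sqrt{p|\tau|^2/\re\tau}$. Then $\tau\in\Delta(a_s)$, while $\tau\notin\Delta(a_{s'})$ for every $s'>s$. The maximum of $|\im\tau|$ over $\Delta(a_s)$ is $a_s/2$, and this equals $\gamma$ when $s=2-2\sqrt{2p\gamma}$. All the claims now follow from Theorem \ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The threshold equals $s/\sqrt{a_s}$. If $c$ is below it, choose $0<t<t'<s$ with $c\sqrt{a_t}\le t$. By Theorem \ref{T2} and \eqref{crude}, all points $z$ outside a set of dimension at most $t'$ satisfy
\[
\limsup_{w\to z}\frac{\re\Lambda_f(z,w)}{\log^2|w-z|}\le a_{t'}<a_t.
\]
The part of $A$ outside this set is a countable union of sets $A_k$ such that $A_k$ and $f(A_k)$ have diameter less than $1$ and
\[
|f(z)-f(w)|\ge\exp(-a_t\log^2|z-w|),\qquad z,w\in A_k,\ z\ne w.
\]
This inequality implies $|z-w|^t\le h_c(|f(z)-f(w)|)$. Some $A_k$ has dimension greater than $t$, and then $\mathcal H^{h_c}(f(A))\ge\mathcal H^t(A_k)=\infty$.

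For $c>s/\sqrt{a_s}$ we recover the known examples. Take the set $A$ with $\dim A\ge s$ from the proof of the converse part of Theorem \ref{T2}, but now with $\beta_n=1$ for all $n$. Its image is covered by at most $R_n^{-2}=e^{s_nL_n}$ discs $f_n(\overline B(x,r_n))$, each of diameter at most $e^{-\sigma_n}$. By \eqref{sigma2}, $e^{s_nL_n}h_c(e^{-\sigma_n})\to0$, so $\mathcal H^{h_c}(f(A))=0$.
\end{proof}

\end{document}
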